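\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathtt m}
\newcommand{\vv}{\mathtt v}
\newcommand{\tv}{\mathrm{TV}\,}
\newcommand{\DT}{{\Delta t}}
\newcommand{\DY}{{\Delta y}}

\begin{document}

\title[A short proof of existence and flocking]{A short proof of existence and
flocking of $BV$ solutions for a hydrodynamic model with all-to-all interaction kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional isothermal Euler system with all-to-all alignment, for
$BV$ data of arbitrary size that occupy a bounded interval surrounded by vacuum.
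We give a short, self-contained proof of the theorems of Amadori and Christoforou:
entropy weak solutions with concentration exist for all times and flock exponentially
fast, with no further condition on the data. The proof rests on one interaction
estimate and one weighted sum of wave strengths.
\end{abstract}

\maketitle

\section{Introduction}

In a flock of birds or a school of fish, a common velocity emerges because each
individual adjusts its motion to that of the others. The particle model of Cucker and
Smale \cite{CS} describes this mechanism. Starting from a kinetic version with strong
noise and strong local alignment, Karper, Mellet and Trivisa \cite{KMT} derived an
isothermal Euler system with a nonlocal source. In one space dimension and for the
all-to-all kernel, it reads
\begin{equation}\label{eq:E}
\begin{cases}
\partial_t\rho+\partial_x(\rho\vv)=0,\\
\partial_t(\rho\vv)+\partial_x\bigl(\rho\vv^2+p(\rho)\bigr)
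=\int_\R\rho(x,t)\rho(x',t)\bigl(\vv(x',t)-\vv(x,t)\bigr)\,dx',
\end{cases}
\end{equation}
with density $\rho$, velocity $\vv$, momentum $\mm=\rho\vv$ and pressure
$p(\rho)=\alpha^2\rho$, $\alpha>0$. The initial data are assumed to satisfy, for some
$a_0<b_0$,
\begin{equation}\label{eq:data}
(\rho_0,\mm_0)\in BV(\R),\qquad (\rho_0,\mm_0)=0\ \text{ outside }[a_0,b_0],\qquad
\essinf_{[a_0,b_0]}\rho_0>0 .
\end{equation}
We write $M=\int\rho_0\,dx$ and $\bar\vv=M^{-1}\int\mm_0\,dx$.

A \emph{convex entropy pair} for \eqref{eq:E} consists of differentiable functions
$\eta,Q$ of $(\rho,\mm)\in(0,\infty)\times\R$, with $\eta$ convex, such that
\begin{equation}\label{eq:pair}
Q_\rho=(\alpha^2-\vv^2)\eta_\mm,\qquad Q_\mm=\eta_\rho+2\vv\eta_\mm .
\end{equation}
Both are $C^1$, since a differentiable convex function is $C^1$. The following notion
of solution is due to Amadori and Christoforou \cite{AC22,AC24}.

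\begin{definition}\label{def:sol}
Let $t\mapsto(\rho,\mm)(\cdot,t)\in BV(\R)$ be continuous from $[0,\infty)$ to
$L^1_{loc}$ and equal to $(\rho_0,\mm_0)$ at $t=0$. Suppose that there are locally
Lipschitz curves $a(t)<b(t)$ issuing from $a_0$, $b_0$, and a constant $\rho_{inf}>0$,
such that $\rho\ge\rho_{inf}$ a.e.\ in $I(t)=[a(t),b(t)]$ and $(\rho,\mm)=0$ outside
$I(t)$. Set
\begin{gather*}
\Omega=\{t>0,\ a(t)<x<b(t)\},\qquad p_a(t)=p(\rho(a(t)+,t)),\qquad
p_b(t)=p(\rho(b(t)-,t)),\\
P_{a,b}(t)=\int_0^te^{-M(t-s)}p_{a,b}(s)\,ds,\\
\mathcal S=\rho\,\Bigl(\int_\R\mm\,dx'+P_b-P_a\Bigr)-\mm\int_\R\rho\,dx' .
\end{gather*}
We call $(\rho,\mm)$ an \emph{entropy weak solution with concentration} if
\begin{itemize}
\item[(a)] for every $\phi\in C_c^\infty(\R\times(0,\infty))$,
\begin{gather}
\iint_\Omega\{\rho\phi_t+\mm\phi_x\}\,dxdt=0,\label{eq:w1}\\
\iint_\Omega\Bigl\{\mm\phi_t+\Bigl(\frac{\mm^2}\rho+p\Bigr)\phi_x+\mathcal S\phi\Bigr\}dxdt
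=\int_0^\infty\{p_b\,\phi(b(t),t)-p_a\,\phi(a(t),t)\}\,dt;\label{eq:w2}
\end{gather}
\item[(b)] $\partial_t\eta+\partial_xQ\le\eta_\mm\,\mathcal S$ in $\mathcal D'(\Omega)$
for every convex entropy pair.
\end{itemize}
\end{definition}

The bracket in $\mathcal S$ is the integral of the total momentum
$\widehat\mm=\mm+P_b\delta_{b(t)}-P_a\delta_{a(t)}$. In (b), the terms $P_a$, $P_b$ are
not displayed in \cite[Definition 1.1]{AC22}, but they are included in the proof given
there and in \cite[Definition 2.1]{AC24}.

The first result is \cite[Theorem 1.1]{AC22}.

\begin{theorem}\label{Th-1}
For all data satisfying \eqref{eq:data}, system \eqref{eq:E} has an entropy weak
solution with concentration such that, for every $t\ge0$,
\begin{equation}\label{eq:cons}
\int_{I(t)}\rho\,dx=M,\qquad \int_{I(t)}\mm\,dx+P_b(t)-P_a(t)=\int_\R\mm_0\,dx .
\end{equation}
The two discontinuities that border the vacuum move with the fluid:
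$a'(t)=\vv(a(t)+,t)$ and $b'(t)=\vv(b(t)-,t)$ for a.e.\ $t$.
\end{theorem}

In Lagrangian coordinates the problem becomes the isothermal $p$-system with damping on
a bounded interval. Large $BV$ solutions of the undamped system were found by Nishida
\cite{N} with Glimm's scheme \cite{G}. The Cauchy problem with damping or relaxation was
solved by Dafermos \cite{D}, Luo, Natalini and Yang \cite{LNY}, and Amadori and Guerra
\cite{AG}. The proof in \cite{AC22} adapts the front tracking algorithm of \cite{AG} to
boundaries that absorb waves. For the periodic problem, see \cite{ACC} on existence and
\cite{ACCi} on decay in $L^2$.

We turn to the behavior for large times.

\begin{definition}
A solution admits \emph{time-asymptotic flocking} if $\sup_t\{b(t)-a(t)\}<\infty$ and
the essential oscillation of $\vv(\cdot,t)$ on $I(t)$ tends to $0$ as $t\to\infty$.
\end{definition}

Total variations below are taken over the interior of the support. Let
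$\vv_0=\mm_0/\rho_0$ and
\begin{equation}\label{eq:const}
\begin{gathered}
q=\frac12\tv\{\ln\rho_0\}+\frac1{2\alpha}\tv\{\vv_0\},\qquad
\rho_*=\max\{\rho_0(a_0+),\rho_0(b_0-)\},\\
\lambda=\alpha\rho_*e^{-2q},\qquad
\mu=\frac{\lambda}{2M\cosh q}\,e^{-2-M^2/\lambda}.
\end{gathered}
\end{equation}

\begin{theorem}\label{Th-2}
Assume \eqref{eq:data}. For almost every sampling sequence, each solution produced in
the proof of Theorem~\ref{Th-1} satisfies
\begin{equation}\label{eq:decay}
\tv\{\ln\rho(\cdot,t)\}\le4q\,e^{-\mu t},\qquad
\tv\{\vv(\cdot,t)\}\le4\alpha q\cosh(q)\,e^{-\mu t}\qquad\forall\,t\ge0 .
\end{equation}
It admits time-asymptotic flocking, and there are $\rho_\infty,C,c>0$ such that
\begin{equation}\label{eq:profile}
\esssup_{x\in I(t)}\bigl\{|\rho(x,t)-\rho_\infty|+|\vv(x,t)-\bar\vv|\bigr\}\le Ce^{-ct}.
\end{equation}
The same is true, with other constants, for the front tracking solutions of \cite{AC22}.
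\end{theorem}

Exponential flocking was proved in \cite[Theorem 1.2]{AC22} under the condition
$M^2<\lambda$, by sorting the waves into generations. The condition was removed in
\cite{AC24} in three stages. The rarefactions are shown to vanish by means of a weighted
functional on triangular regions, the shocks are then shown to vanish too, and finally
the decay is upgraded to a geometric one. Apart from the explicit constants, then, the
statements above are known. What is new is the proof, which is simpler in three respects.

\smallskip
(1) \emph{The decay comes from one functional.} A wave at distance $z$ from the end of
the interval behind it gets the weight $z/M$ if it is a shock, and $e^{\kappa z}$ if it
is a rarefaction. A large multiple of the total strength, minus this weighted strength,
decays exponentially from the initial time. This replaces both the generations of
\cite{AC22} and the three stages of \cite{AC24}.

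(2) \emph{One estimate covers all interactions.} Lemma~\ref{lem:int} applies to any
number of waves of any type. No list of wave configurations is needed, and we can use
Glimm's scheme, which requires no control on the number of fronts.

(3) \emph{The change of coordinates is made after the limit.} A solution that is $BV$ in
space has boundary values at each time, and these are the values that appear in
Definition~\ref{def:sol}. Hence we need no estimates on vertical traces, and no
approximate free boundaries, jump conditions or momentum.

\smallskip
Several ideas are borrowed. The scheme and its sampling argument are Glimm's \cite{G}.
The monotonicity of the total strength goes back to \cite{N} and, with a source, to
\cite{D,LNY,AG}. For two incoming waves, Lemma~\ref{lem:int} is essentially the
reflection estimate of \cite{ACo,ABCD}; those papers, following \cite{AG}, also weight
shocks and rarefactions differently. Lemma~\ref{lem:damp} is contained in
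\cite{AG,AC22}. Weights that are exponential in space are a standard tool in boundary
stabilization, used for small $BV$ solutions in \cite{CEGGP}. The change of coordinates
follows Wagner \cite{W}. We prove everything we use, apart from the classical formulas
for the wave curves and standard real analysis such as Helly's theorem.

Section~\ref{S2} sets up the Lagrangian problem and Section~\ref{S3} solves it.
Theorem~\ref{Th-1} is proved in Section~\ref{S4} and Theorem~\ref{Th-2} in
Section~\ref{S5}. The Appendix contains two classical computations on entropies.

\section{Set Up of the Problem}\label{S2}

\subsection{The problem in Lagrangian coordinates}
After the reflection $(x,\mm)\mapsto(-x,-\mm)$ if necessary, we assume
$\rho_*=\rho_0(a_0+)$. Let $X_0:[0,M]\to[a_0,b_0]$ be the inverse of the bi-Lipschitz map
$x\mapsto\int_{a_0}^x\rho_0$, and let $U_0=(u_0,v_0)=(1/\rho_0,\vv_0)\circ X_0$. Then
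\[
X_0(y)=a_0+\int_0^yu_0,\qquad \int_0^Mv_0=M\bar\vv,\qquad
\frac12\tv\{\ln u_0\}+\frac1{2\alpha}\tv\{v_0\}=q .
\]
We look for $U=(u,v)$ on $(0,M)\times(0,\infty)$ solving
\begin{equation}\label{eq:L}
U_t+F(U)_y=H(U),\qquad F(U)=(-v,\ \alpha^2/u),\qquad H(U)=(0,\ -M(v-\bar\vv)).
\end{equation}
A convex entropy pair for \eqref{eq:L} is a pair of $C^1$ functions on $\{u>0\}$ with
$\eta$ convex and $\nabla Q=\nabla\eta\,DF$. Set
$V=|v_0(0+)-\bar\vv|+2\alpha q\cosh q$ and
\[
K=\bigl\{(u,v):\ \tfrac12|\ln(\rho_*u)|\le q,\quad |v-\bar\vv|\le V\bigr\}.
\]

\begin{theorem}\label{Th-L}
There is a Lipschitz map $t\mapsto U(\cdot,t)\in L^1(0,M)$, $t\ge0$, with
$U(\cdot,0)=U_0$, values in $K$ and uniformly bounded total variation, that solves
\eqref{eq:L} in the sense of distributions and satisfies
\begin{equation}\label{eq:entL}
\eta(U)_t+Q(U)_y\le-M(v-\bar\vv)\,\eta_v(U)
\end{equation}
in $\mathcal D'((0,M)\times(0,\infty))$ for every convex entropy pair.
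\end{theorem}

\subsection{Wave curves and the Riemann problem}
We recall the wave curves of $U_t+F(U)_y=0$; see \cite{N}. By the \emph{jump} from a left
state $U_\ell$ to a right state $U_r$ we mean the vector
\[
\Bigl(\frac12\ln\frac{u_r}{u_\ell},\ \frac{v_r-v_\ell}{2\alpha}\Bigr).
\]
Consecutive jumps add. A wave of \emph{size} $\eps$ has jump $(\eps,h(\eps))$ if it belongs
to the first family, and $(-\eps,h(\eps))$ if it belongs to the second, where
\[
h(\eps)=\eps\ \text{ for }\eps\ge0\ \text{ (rarefaction)},\qquad
h(\eps)=\sinh\eps\ \text{ for }\eps<0\ \text{ (shock)}.
\]
Its \emph{strength} is $|\eps|$. A rarefaction can be cut into smaller rarefactions
without changing the total strength. The 1-waves move to the left and the 2-waves to the
right, with speed $\alpha/u$ inside a rarefaction and $\alpha/\sqrt{u_\ell u_r}$ for a
shock. For states in $K$ these speeds lie in $[\lambda,\Lambda]$, where
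$\Lambda=\alpha\rho_*e^{2q}$.

The Riemann problem with jump $(j_1,j_2)$ is solved by a 1-wave and a 2-wave whose sizes
satisfy
\begin{equation}\label{eq:RP}
\eps_1-\eps_2=j_1,\qquad h(\eps_1)+h(\eps_2)=j_2 .
\end{equation}
There is exactly one solution, because $h$ is an increasing bijection of $\R$. Using the
first equation when $\eps_1\eps_2\le0$ and the second otherwise, we get
\begin{equation}\label{eq:RPbound}
|\eps_1|+|\eps_2|\le|j_1|+|j_2| .
\end{equation}

\begin{lemma}\label{lem:entropy}
{\rm(i)} The Riemann solution satisfies $\eta(U)_t+Q(U)_y\le0$ for every convex entropy
pair of \eqref{eq:L}.

{\rm(ii)} If $(\eta,Q)$ is a convex entropy pair for \eqref{eq:E}, then
$(\tilde\eta,\tilde Q)=(u\eta,\,Q-v\eta)$, with $\eta$ and $Q$ evaluated at
$(\rho,\mm)=(1/u,v/u)$, is one for \eqref{eq:L}, and $\tilde\eta_v=\eta_\mm$.
\end{lemma}

These facts are due to Lax \cite{L} and Wagner \cite{W}. They are checked in the Appendix.

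\section{Global existence of weak solutions}\label{S3}

This section proves Theorem~\ref{Th-L}.

\subsection{Approximate solutions}
Let $N$ be a power of $2$, and set
\[
\DY=M/N,\qquad \DT=\DY/(3\Lambda),\qquad y_j=j\DY,\qquad t^n=n\DT .
\]
We take $N$ so large that $M\DT\le1$. Let $\xi_0,\xi_1,\dots$ be independent and
uniformly distributed in $(0,1)$; this is the \emph{sampling sequence}. Constants $C$ do
not depend on it, nor on $N$ or $n$.

The function $U^n$ has a constant value $U^n_j$ on each cell $J_j=(y_{j-1},y_j)$,
$1\le j\le N$. We start from $U^0_j=U_0(y_{j-1}+)$. For $t^n\le t<t^{n+1}$, let $U^N(y,t)$
be obtained from $U^n$ by solving the Riemann problems at the interior nodes
$y_1,\dots,y_{N-1}$. Nothing is emitted from $y=0$ or $y=M$, which is the non-reflecting
condition of \cite{AC22}. Then we sample and damp:
\[
\widetilde U^n_j=U^N\bigl((y_{j-1}+\xi_n\DY)+,\ t^{n+1}-\bigr),\qquad
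U^{n+1}_j=\widetilde U^n_j+\DT\,H(\widetilde U^n_j).
\]
The \emph{waves of $U^n$} are those of its Riemann problems, each attached to its node.
Their total strength is denoted by $L_n$.

\subsection{Bounds on the total variation}
We write $\eps^\pm=\max\{\pm\eps,0\}$.

\begin{lemma}[Interactions]\label{lem:int}
Consider finitely many waves of total strength at most $q$. Let $R_i$ and $S_i$ be the
total strengths of the $i$-rarefactions and of the $i$-shocks among them. Let
$\eps_1,\eps_2$ solve the Riemann problem for the sum of their jumps, and put
$r_i=\eps_i^+-R_i$, $s_i=\eps_i^--S_i$. Then there is $d\ge0$ such that
\begin{equation}\label{eq:int}
r_1+s_2=r_2+s_1=-d,\qquad s_1,\,s_2\le\tfrac12(\cosh q-1)\,d .
\end{equation}
In particular, the total strength decreases by $2d$.
\end{lemma}

\begin{proof}
By the first equation in \eqref{eq:RP}, $\eps_i=R_i-S_i+\theta$ with the same $\theta$ for
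$i=1,2$. Thus $r_i-s_i=\theta$, so $r_1+s_2=r_2+s_1$. Call this number $-d$.

Write $h(\eps)=\eps-g(\eps^-)$ with $g(s)=\sinh s-s$. On $[0,\infty)$, both $g$ and $g'$ are
nonnegative, convex and zero at $0$, hence superadditive. The second equation in
\eqref{eq:RP} becomes
\begin{equation}\label{eq:theta}
2\theta=g(\eps_1^-)+g(\eps_2^-)-\sum_{\text{incoming shocks }\beta}g(|\beta|).
\end{equation}

Suppose $\theta\ge0$. Then $\eps_i\ge-S_i$, so $s_1,s_2\le0$, and it suffices to find one
$i$ with $r_i\le0$. If some $\eps_i\le0$, that $i$ will do. Otherwise \eqref{eq:theta}
forces $\theta=0$, and $r_i=s_i\le0$.

Suppose $\theta<0$. Then $\eps_i\le R_i$, so $r_1,r_2\le0$, and therefore
$-d\le s_i\le|\theta|$ for $i=1,2$. By \eqref{eq:theta}, superadditivity and convexity,
\[
0<2|\theta|\le\sum_i\bigl(g(S_i)-g(\eps_i^-)\bigr)\le\sum_ig'(S_i)(-s_i)
\le\bigl(g'(S_1)+g'(S_2)\bigr)\,d .
\]
Hence $d>0$ and $2s_i\le2|\theta|\le g'(q)\,d=(\cosh q-1)\,d$.
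\end{proof}

The damping step multiplies the second component of every jump by $1-M\DT$.

\begin{lemma}[Damping]\label{lem:damp}
The damped jump of a wave of size $\eps\neq0$ is the sum of the jumps of a wave of the
same family and size $(1-\gamma)\eps$, and of a wave of the other family and size
$-\gamma\eps$, for some $\gamma\in[0,1]$. If $\eps>0$, then $\gamma\le M\DT/2$.
\end{lemma}

\begin{proof}
The first components agree for every $\gamma$. The second components agree when
$f(\gamma):=\bigl[h((1-\gamma)\eps)+h(-\gamma\eps)\bigr]/h(\eps)$ equals $1-M\DT$. Such a
$\gamma$ exists, as $f(0)=1$ and $f(1)<0$. If $\eps>0$, the inequality $h(x)\le x$ gives
$f(\gamma)\le1-2\gamma$.
\end{proof}

Suppose that $L_n\le q$ and that the Riemann solutions of $U^n$ take values in $K$. Each
wave then covers a distance between $\lambda\DT$ and $\DY/3$ in one step, so $U^{n+1}$ is
well defined. Its waves arise from those of $U^n$ through four operations.
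\begin{itemize}
\item \emph{Transport.} The sample points divide $[0,M]$ into $N+1$ intervals, closed on
the right, each containing one node. At time $t^{n+1}-$, cut the rarefactions at the sample
points and attach every wave to the node of the interval in which it lies. The jump from
$\widetilde U^n_j$ to $\widetilde U^n_{j+1}$ is the sum of the jumps attached to $y_j$.
\item \emph{Damping.} Replace each wave by the two waves of Lemma~\ref{lem:damp}, at the
same node.
\item \emph{Exit.} Delete the waves attached to $y_0$ and $y_N$.
\item \emph{Interaction.} At each interior node, replace the waves by the solution of the
Riemann problem for the sum of their jumps.
\end{itemize}
The first two operations preserve the total strength, and the last two do not increase it.

\begin{lemma}\label{lem:bounds}
The function $U^N$ is defined for all times and takes values in $K$. For
$t^n\le t<t^{n+1}$,
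\begin{equation}\label{eq:tv}
\tv\{\ln u^N(\cdot,t)\}\le2L_n,\qquad \tv\{v^N(\cdot,t)\}\le2\alpha\cosh(q)L_n,\qquad
L_n\le q .
\end{equation}
\end{lemma}

\begin{proof}
We show by induction that
\begin{equation}\label{eq:ind}
\tfrac12|\ln(\rho_*u^n_1)|+L_n\le q,\qquad |v^n_1-\bar\vv|+2\alpha\cosh(q)L_n\le V .
\end{equation}
For $n=0$ this follows from \eqref{eq:RPbound}. Assume it for $n$. Across a wave of
strength $|\eps|\le q$, $\ln u$ varies by $2|\eps|$ and $v$ by at most
$2\alpha\cosh(q)|\eps|$. Hence the Riemann solutions of $U^n$ take values in $K$, and
\eqref{eq:tv} holds. Let $\ell$ be the total strength transported to $y_0$. Then
$L_{n+1}\le L_n-\ell$, and $\widetilde U^n_1$ is joined to $U^n_1$ by waves of total
strength $\ell$. Damping leaves $u$ unchanged and does not increase $|v-\bar\vv|$. So
\eqref{eq:ind} holds for $n+1$.
\end{proof}

\subsection{Convergence of approximate solutions}
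The following is the only probabilistic fact we use.

\begin{lemma}\label{lem:prob}
For each $N$, let $D^N_n$, $0\le n\le CN$, be functions of $\xi_0,\dots,\xi_n$ that have
mean zero with respect to $\xi_n$ and satisfy $|D^N_n|\le C/N$. Then $\sum_nD^N_n\to0$
almost surely as $N\to\infty$.
\end{lemma}

\begin{proof}
For fixed $N$ the $D^N_n$ are orthogonal, so $\mathbb E(\sum_nD_n^N)^2=O(1/N)$. This is
summable over the powers of $2$. Hence $\sum_N(\sum_nD^N_n)^2<\infty$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-L}]
\textbf{Step 1: Compactness.} Let $\omega^n_j$ be the total strength of the waves of $U^n$
at the two ends of $J_j$. Then
\begin{equation}\label{eq:osc}
|U^N-U^n_j|+|\widetilde U^n_j-U^n_j|\le C\omega^n_j\ \text{ on }J_j\times[t^n,t^{n+1}),
\qquad \sum_j\omega^n_j\le2q .
\end{equation}
Since $|U^{n+1}_j-\widetilde U^n_j|\le C\DT$, it follows that
$\|U^N(\cdot,t)-U^N(\cdot,s)\|_{L^1}\le C(|t-s|+\DT)$. Fix any sampling sequence. By
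Lemma~\ref{lem:bounds}, Helly's theorem and a diagonal argument, a subsequence converges
in $L^1(0,M)$, locally uniformly in $t$. Every such limit $U$ has the initial value and the
bounds stated in the theorem.

\smallskip
\textbf{Step 2: The sampling error.} For an integer $T$, a $C^1$ function $\eta$ and
$\psi\in C([0,M]\times[0,T])$, set
\[
E_N(\eta,\psi)=\sum_{t^{n+1}\le T}\ \sum_j\psi(y_j,t^{n+1})
\int_{J_j}\bigl\{\eta(U^N(y,t^{n+1}-))-\eta(\widetilde U^n_j)\bigr\}\,dy .
\]
The $n$-th term has mean zero with respect to $\xi_n$. By \eqref{eq:osc}, it is bounded by
$C\|\psi\|_\infty\max_K|\nabla\eta|/N$. By Lemma~\ref{lem:prob}, for almost every sampling
sequence, $E_N(\eta,\psi)\to0$ for all $T$ and all polynomials $\eta,\psi$ with rational
coefficients. Fix such a sequence. The form $E_N$ is bilinear and
$|E_N|\le CT\|\psi\|_\infty\max_K|\nabla\eta|$, so by density $E_N(\eta,\psi)\to0$ for all
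$\eta$ and $\psi$ as above.

\smallskip
\textbf{Step 3: The entropy inequality.} Let $(\eta,Q)$ be a convex entropy pair and let
$0\le\psi\in C_c^\infty((0,M)\times(0,T))$. Lemma~\ref{lem:entropy}(i), applied in each time
strip, gives
\[
\iint\{\eta(U^N)\psi_t+Q(U^N)\psi_y\}\,dydt\ge
\sum_{n,j}\int_{J_j}\bigl\{\eta(U^N(y,t^{n+1}-))-\eta(U^{n+1}_j)\bigr\}\psi(y,t^{n+1})\,dy .
\]
Add and subtract $\eta(\widetilde U^n_j)$ in the braces. By \eqref{eq:osc}, the first
difference contributes $E_N(\eta,\psi)+O(\DY)$, which tends to $0$. The second difference is
\[
\eta(\widetilde U^n_j)-\eta(U^{n+1}_j)=M\DT\,(v^{n+1}_j-\bar\vv)\,\eta_v(U^{n+1}_j)+o(\DT),
\]
uniformly in $n$ and $j$. Along the subsequence, its contribution tends to
$\iint M(v-\bar\vv)\eta_v(U)\psi\,dydt$. This proves \eqref{eq:entL}. The choices
$\eta=\pm u$ and $\eta=\pm v$ give \eqref{eq:L}.
\end{proof}

\section{Proof of Theorem~\ref{Th-1}}\label{S4}

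Let $U$ be as in Theorem~\ref{Th-L}. For every $t$, the $BV$ function $U(\cdot,t)$ has
one-sided limits $U(y\pm,t)$. They are bounded, and they are measurable because they are
limits of one-sided averages.

\subsection{The weak formulation up to the boundary}
Let $0<\bar y\le M$. Let $\psi$ be Lipschitz on $[0,M]\times[0,\infty)$ and zero for $t$
outside a compact subset of $(0,\infty)$. Then
\begin{equation}\label{eq:green}
\int_0^\infty\!\!\int_0^{\bar y}\{U\psi_t+F(U)\psi_y+H(U)\psi\}\,dydt
=\int_0^\infty\bigl[F(U)\psi\bigr]_{y=0+}^{y=\bar y-}\,dt .
\end{equation}
Indeed, by mollification, \eqref{eq:L} and \eqref{eq:entL} may be tested with compactly
supported Lipschitz functions. Test \eqref{eq:L} with $\psi\zeta_\delta(y)$, where
$\zeta_\delta$ equals $1$ on $[2\delta,\bar y-2\delta]$, vanishes outside
$[\delta,\bar y-\delta]$ and is affine in between. As $\delta\to0$, the term
$\int F(U)\psi\zeta_\delta'\,dy$ stays bounded and tends to
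$-[F(U)\psi]_{0+}^{\bar y-}$ for each $t$. Dominated convergence gives \eqref{eq:green}.

\subsection{Change of variables}
Define
\[
X(y,t)=a_0+\int_0^tv(0+,s)\,ds+\int_0^yu(y',t)\,dy',\qquad a(t)=X(0,t),\quad b(t)=X(M,t).
\]
The first component of \eqref{eq:green} with $\psi=\psi(t)$ shows that
$X(y,t)=X_0(y)+\int_0^tv(y-,s)\,ds$ for $0<y\le M$. Hence $X$ is Lipschitz, with $X_y=u$
and $X_t=v$ a.e. Also $a'=v(0+,\cdot)$ and $b'=v(M-,\cdot)$ a.e., and $X(\cdot,t)$ is an
increasing bi-Lipschitz map of $[0,M]$ onto $I(t)$. Set
\[
(\rho,\mm)(X(y,t),t)=(1/u,\ v/u)(y,t),\qquad (\rho,\mm)=0\ \text{ outside }I(t).
\]
Then $(\rho,\mm)$ takes the initial data, $\rho\ge\rho_*e^{-2q}$ in $I(t)$, and
$(\rho,\mm)(\cdot,t)$ is bounded in $BV(\R)$. Its limits at $a(t)+$ and $b(t)-$ correspond
to $U(0+,t)$ and $U(M-,t)$. Since $dx=u\,dy$, every $\varphi\in C(\R)$ satisfies
\begin{equation}\label{eq:push}
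\int_\R(\rho,\mm)(x,t)\,\varphi(x)\,dx=\int_0^M(1,v(y,t))\,\varphi(X(y,t))\,dy .
\end{equation}
The right-hand side is continuous in $t$. Bounded sets of $BV$ are relatively compact in
$L^1_{loc}$, so $t\mapsto(\rho,\mm)(\cdot,t)$ is continuous in $L^1_{loc}$.

\subsection{Conservation of mass and momentum}
Taking $\varphi=1$ in \eqref{eq:push}, we get $\int\rho\,dx=M$ and
$\int\mm\,dx=M\bar\vv+Y(t)$, where $Y(t)=\int_0^M(v-\bar\vv)\,dy$. The second component of
\eqref{eq:green}, with $\bar y=M$ and $\psi=\psi(t)$, gives $Y'+MY=p_a-p_b$. Since $Y(0)=0$,
we obtain $Y=P_a-P_b$. This proves \eqref{eq:cons}, and shows that
$\mathcal S=-M\rho(\vv-\bar\vv)$ in $\Omega$.

\subsection{Conclusion}
Given $\phi\in C_c^\infty(\R\times(0,\infty))$, let $\psi(y,t)=\phi(X(y,t),t)$. Then
$\psi_t=\phi_t+v\phi_x$ and $\psi_y=u\phi_x$. So, for bounded functions $f_1,f_2$ on $\Omega$,
\[
\iint_\Omega\{f_1\phi_t+f_2\phi_x\}\,dxdt
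=\int_0^\infty\!\!\int_0^M\{uf_1\psi_t+(f_2-vf_1)\psi_y\}\,dydt .
\]
For $(f_1,f_2)=(\rho,\mm)$ the last integrand is $\psi_t$, which gives \eqref{eq:w1}. For
$(f_1,f_2)=(\mm,\mm^2/\rho+p)$ it is $v\psi_t+(\alpha^2/u)\psi_y$. Since
$\mathcal S\,dx=-M(v-\bar\vv)\,dy$, identity \eqref{eq:w2} is then the second component of
\eqref{eq:green} with $\bar y=M$. For $(f_1,f_2)=(\eta,Q)$ the integrand is
$\tilde\eta\psi_t+\tilde Q\psi_y$. If $\phi\ge0$ is compactly supported in $\Omega$, then
$\psi\ge0$ is compactly supported in $(0,M)\times(0,\infty)$, and (b) follows from
\eqref{eq:entL} and Lemma~\ref{lem:entropy}(ii). \qed

\section{Time-asymptotic flocking}\label{S5}

\subsection{A weighted functional}
For a wave located at $y$, let $z=y$ if it is a 2-wave and $z=M-y$ if it is a 1-wave. Thus
$z\in[0,M]$ increases as the wave travels. Set
\begin{equation}\label{eq:kappa}
\kappa=\frac M\lambda+\frac2M,\qquad B=e^{\kappa M},\qquad A=2B\cosh q ,
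\end{equation}
so that $\mu=\lambda/(MA)$. For a family of waves of total strength $L\le q$, define
\[
G=\sum_{\text{shocks}}\frac zM\,|\eps|+\sum_{\text{rarefactions}}e^{\kappa z}\,|\eps|,
\qquad \Phi=AL-G .
\]
Every wave has a weight between $A/2$ and $A$ in $\Phi$. Hence deleting a wave lowers
$\Phi$, and
\begin{equation}\label{eq:equiv}
\tfrac12AL\le\Phi\le AL .
\end{equation}

The weights in $G$ are chosen for two reasons. A shock weighs at most $1$ and a rarefaction
at least $1$, so $G$ loses nothing when part of a shock is reflected as a rarefaction. A
rarefaction is reflected by the damping at rate at most $M/2$, and its weight grows faster
than that.

\begin{lemma}\label{lem:Phi-int}
An interaction does not increase $\Phi$.
\end{lemma}

\begin{proof}
Let $w_i$ and $W_i$ be the weights in $G$ of $i$-shocks and $i$-rarefactions at the point
of interaction. We use only that $0\le w_i\le1\le W_j\le B$ for all $i,j$. By \eqref{eq:int},
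\begin{align*}
\Delta G=\sum_i(w_is_i+W_ir_i)&=-(W_1+W_2)\,d-(W_2-w_1)s_1-(W_1-w_2)s_2\\
&\ge-2Bd-B(\cosh q-1)\,d\ \ge\ -Ad .
\end{align*}
Since $\Delta L=-2d$, we get $\Delta\Phi\le-Ad\le0$.
\end{proof}

\subsection{The decay estimate}
Let $\Phi_n$ be the value of $\Phi$ on the waves of $U^n$.

\begin{lemma}\label{lem:step}
We have $\Phi_{n+1}\le(1-\mu\DT)\Phi_n+D_n$, where $D_n$ is a function of
$\xi_0,\dots,\xi_n$ with mean zero with respect to $\xi_n$, and $|D_n|\le C/N$.
\end{lemma}

\begin{proof}
To each wave of $U^n$ associate the indicator $\chi$ of the event
\[
\xi_n\DY<\lambda\DT\ \text{ for a 2-wave},\qquad
(1-\xi_n)\DY<\lambda\DT\ \text{ for a 1-wave}.
\]
In both cases $\chi\DY$ has mean $\lambda\DT$. Transport never decreases $z$. If $\chi=1$,
the whole wave passes the next sample point, and $z$ increases by $\DY$.

Consider the contribution to $G$, after transport and damping, of all the waves that come
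from one wave of $U^n$. For a shock, the part reflected by the damping is a rarefaction, so
the contribution is at least $|\eps|(z+\chi\DY)/M$. For a rarefaction, we discard the
reflected part. By Lemma~\ref{lem:damp} and $M\DT\le1$, the contribution is at least
\[
\Bigl(1-\frac{M\DT}2\Bigr)e^{\kappa(z+\chi\DY)}|\eps|\ \ge\
\Bigl(1+\frac{\kappa\chi\DY-M\DT}2\Bigr)e^{\kappa z}|\eps| .
\]
Transport and damping preserve $L$, while exit and interaction do not increase $\Phi$.
Therefore $\Phi_{n+1}\le\Phi_n-\Gamma_n$, where
\[
\Gamma_n=\sum_{\text{shocks}}\frac{\chi\DY}M\,|\eps|
+\sum_{\text{rarefactions}}\frac{\kappa\chi\DY-M\DT}2\,e^{\kappa z}|\eps|
\]
and the sums run over the waves of $U^n$. Clearly $|\Gamma_n|\le C/N$. Since
$(\kappa\lambda-M)/2=\lambda/M$, the mean $\bar\Gamma_n$ of $\Gamma_n$ with respect to $\xi_n$
satisfies
\[
\bar\Gamma_n\ge\frac{\lambda\DT}M\,L_n\ge\mu\DT\,\Phi_n .
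\]
Take $D_n=\bar\Gamma_n-\Gamma_n$.
\end{proof}

\subsection{Conclusion: Proof of Theorem~\ref{Th-2}}\

\textbf{Step 1: Decay of the total variation.} Fix a rational $t\ge0$ and let
$n=\lfloor t/\DT\rfloor$. As $0<\mu\DT<1$, Lemma~\ref{lem:step} and \eqref{eq:equiv} give
\[
\tfrac12AL_n\le(1-\mu\DT)^nAq+\sum_{k<n}(1-\mu\DT)^{n-1-k}D_k .
\]
By Lemma~\ref{lem:prob}, the last sum tends to $0$ almost surely. So, for almost every
sampling sequence, $\limsup_{N\to\infty}L_n\le2qe^{-\mu t}$ for all rational $t\ge0$. The
total variation is lower semicontinuous in $L^1$ and is unchanged by the map $X(\cdot,t)$.
Hence \eqref{eq:tv} yields \eqref{eq:decay} for every limit of the scheme at rational times,
and then at all times by the $L^1$ continuity of $U$.

\smallskip
\textbf{Step 2: Flocking.} We have $b-a=\int_0^Mu\,dy\le Me^{2q}/\rho_*$, which together
with \eqref{eq:decay} is flocking. Moreover $|b'-a'|\le\tv\{v\}\le Ce^{-\mu t}$, so the
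average of $u$ converges exponentially fast to some $u_\infty>0$. The average of $v$
converges exponentially fast to $\bar\vv$, because
\[
|Y(t)|=|P_a(t)-P_b(t)|\le C\int_0^te^{-M(t-s)}e^{-\mu s}\,ds .
\]
With \eqref{eq:decay}, this proves \eqref{eq:profile} for $\rho_\infty=1/u_\infty$.

\smallskip
\textbf{Step 3: Front tracking solutions.} This step serves only for the last sentence of
the theorem, and shows that the result does not depend on our choice of scheme. The
solutions in question are limits of the piecewise constant functions defined in
\cite[Section 3.1]{AC22}, with $\DT\to0$. Their initial values converge uniformly to $U_0$
and have uniformly bounded variation. Each front carries the jump of a wave and moves, up
to a vanishing error, with a speed of that wave. A front that reaches the boundary is
removed. At the times $t^n$, $v-\bar\vv$ is multiplied by $1-M\DT$. Riemann problems are
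solved at these times and at collisions, and rarefactions may be cut into pieces. There are
finitely many such events in bounded time.

These are the same four operations as before. By \eqref{eq:RPbound} and the proof of
Lemma~\ref{lem:bounds}, sufficiently fine approximations satisfy $L\le q'$ and $u\le C$
uniformly. Hence $\dot z\ge\lambda'>0$ for all their fronts. Use $q'$ and $\lambda'$ in
\eqref{eq:kappa}, with $B=e^{\kappa M+1}$ instead of $e^{\kappa M}$. For $t^n\le t<t^{n+1}$,
give the rarefactions the weight $e^{\kappa z+M(t^{n+1}-t)}\in[1,B]$ in $G$.

Between events, every weight in $G$ grows at rate at least $\lambda'/M$, so
$\dot\Phi\le-\mu'\Phi$ with $\mu'=\lambda'/(MA)$. Exits and collisions do not increase $\Phi$,
as the proof of Lemma~\ref{lem:Phi-int} is unchanged. At a time $t^n$, $L$ is preserved and
$G$ does not decrease: the shocks lose no weight, and the contribution of each rarefaction
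is multiplied by at least $(1-M\DT/2)e^{M\DT}\ge1$. Thus $L(t)\le2q'e^{-\mu't}$. We conclude
by lower semicontinuity and Step~2. \qed

\appendix
\section{Proof of Lemma~\ref{lem:entropy}}

(i) Equality holds away from the shocks. Let $U(s)$ be the right state of the shock of
strength $s$ with left state $U_\ell$. Its velocity is $\sigma(s)=-\alpha e^{s}/u_\ell$ in the
first family and $\sigma(s)=\alpha e^{-s}/u_\ell$ in the second, so $\sigma'<0$. We must show that
\[
\mathcal E(s)=\sigma\,\bigl(\eta(U)-\eta(U_\ell)\bigr)-\bigl(Q(U)-Q(U_\ell)\bigr)\ge0 .
\]
Differentiating $\sigma(U-U_\ell)=F(U)-F(U_\ell)$ gives $(DF(U)-\sigma)U'=\sigma'(U-U_\ell)$.
Hence, by convexity,
\[
\mathcal E'=\sigma'\,\bigl\{\eta(U)-\eta(U_\ell)-\nabla\eta(U)\cdot(U-U_\ell)\bigr\}\ge0 ,
\]
and $\mathcal E(0)=0$.

(ii) The function $\tilde\eta(u,v)=u\,\eta(1/u,v/u)$ is convex, being the restriction to a
plane of the perspective function of $\eta$. Its derivatives are $\tilde\eta_v=\eta_\mm$ and
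$\tilde\eta_u=\eta-\rho\eta_\rho-\mm\eta_\mm$. By \eqref{eq:pair},
\begin{align*}
\tilde Q_v&=\rho Q_\mm-\eta-\mm\eta_\mm=-\tilde\eta_u,\\
\tilde Q_u&=-\rho^2\bigl\{Q_\rho+vQ_\mm-v\eta_\rho-v^2\eta_\mm\bigr\}
=-\frac{\alpha^2}{u^2}\,\tilde\eta_v ,
\end{align*}
which is $\nabla\tilde Q=\nabla\tilde\eta\,DF$. \qed

\end{document}
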